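\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.5cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\zero}{\hat 0}
\newcommand{\one}{\hat 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\fdeg}{\operatorname{fdeg}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[F\"uredi's Exponent Conjecture for Matrices]{F\"uredi's exponent conjecture holds for matrices and modulo every integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closure system of rank $R$, representable or not, yields symmetric matrices of rank $r$ and order $r^{R-o(1)}$ whose entries are the sizes of its closed sets, so that F\"uredi's exponent conjecture, which is false for exact intersection sizes, holds with the full exponent $R$ for matrices and for intersection sizes modulo an integer.
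\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Notation and Conventions}
Let $\K$ be a commutative ring, let $L\subseteq\K$ be finite, and let $\lambda\in\K\setminus L$. An \textbf{$(L,\lambda)$-matrix} is a square matrix with $\lambda$ on the diagonal and elements of $L$ everywhere else. When $\K$ is a field, $N_\K(r,L,\lambda)$ denotes the largest order of an $(L,\lambda)$-matrix of rank at most $r$.

All lattices are finite, with least element $\zero$ and greatest element $\one\neq\zero$. For a lattice $\Lambda$ we put $\Lambda^\circ:=\Lambda\setminus\{\zero,\one\}$, and for $F\in\Lambda$ we define
\[
y_F:\Lambda\to\{0,1\},\qquad y_F(H)=1\iff F\le H .
\]
Then
\begin{equation}\label{eq.y}
y_F\,y_G=y_{F\vee G}\qquad\text{and}\qquad y_F(H\wedge H')=y_F(H)\,y_F(H').
\end{equation}
A function with values in $\{0,1\}$ is called \textbf{Boolean}.

\subsection{Where Things Stand}
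For $L\subseteq\{0,\dots,k-1\}$, let $m(n,k,L)$ be the largest size of a family of $k$-subsets of an $n$-set whose pairwise intersections have sizes in $L$. A \textbf{$(k,L)$-closure system} is a family of subsets of a $k$-set $P$ that contains $P$, is closed under intersection, and has all its other members of size in $L$. Its \textbf{rank} is the least size of a subset of $P$ that lies in no member other than $P$. The largest rank of such a system is written $\rk(k,L)$.

\begin{thm}[F\"uredi \cite{Fu}]\label{FUREDI}
For fixed $k$ and $L$ we have $m(n,k,L)=O\bigl(n^{\rk(k,L)}\bigr)$.
\end{thm}

\noindent The exponent of $m(n,k,L)$ need not equal the rank: by work of Frankl \cite{Fr}, it can be any rational number that is at least $1$. F\"uredi conjectured that it always exceeds $\rk(k,L)-1$. Tokushige \cite{To} has recently disproved this, with examples in which the gap between rank and exponent is unbounded. See also \cite{Te}.

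Intersection problems are usually attacked through one of two relaxations. The first keeps only the matrix of intersection sizes, which is an $(L,k)$-matrix of rank at most $n$. Bukh \cite{Bu} made a systematic study of such matrices, starting from the following classical bound.

\begin{thm}[{\cite[Prop.\ 1]{Bu}}]\label{BASIC}
If $\K$ is a field, then $N_\K(r,L,\lambda)=O\bigl(r^{|L|}\bigr)$.
\end{thm}

\noindent A \textbf{primitive linear relation} on $L$ is an equation $\sum_{\ell\in L}A_\ell\,\ell=0$ with integers $A_\ell$ of sum $1$. Bukh proved that $N_\K(r,L,0)$ is superlinear exactly when there is such a relation, and that it is then $\Omega(r^{3/2})$. He conjectured that it is then $\Omega(r^2)$, and he proved this for $L\subseteq\Z$ and for $|L|=2$. Rakhmonov and Yip \cite{RY} showed that Theorem \ref{BASIC} is sharp for all three-element sets over $\F_p$.

The second relaxation prescribes the intersection sizes only modulo an integer. With $s$ residues modulo a prime, the Frankl--Wilson Theorem \cite{FW} gives the exponent $s$. For prime powers one has the following.

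\begin{thm}[Babai--Frankl--Kutin--\v{S}tefankovi\v{c} \cite{BFKS}]\label{BFKS}
Let $q$ be a prime power, and let $L$ be a set of $s\ge1$ residues modulo $q$. Suppose that a family of subsets of an $n$-set has all pairwise intersection sizes in $L$, and no set size in $L$, modulo $q$. Then it has at most $\sum_{i\le 2^{s-1}}\binom ni$ members.
\end{thm}

\noindent The exponent can exceed $s$, as Frankl and Kutin showed by applying polynomials to set systems; see \cite{Ku}.

The lower bounds just mentioned come from configurations that are realized by subspaces of a finite vector space. An abstract closure system need not have any such realization. So it is natural to ask whether F\"uredi's conjecture is true for the two relaxations, or whether the linear algebra method can detect its failure. We have not seen the question stated in this generality. In rank $2$ it is closely tied to Bukh's conjecture.

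\subsection{The Main Theorem}
We allow closure systems with weights. An \textbf{$(L,\lambda)$-lattice} is a lattice $\Lambda$ together with a map $g:\Lambda\to\K$ such that
\[
g(\one)=\lambda\qquad\text{and}\qquad g(H)\in L\quad\text{for all }H\ne\one .
\]
For $R\in\Z^+$, we say that it has \textbf{rank at least $R$} if we can write
\begin{equation}\label{eq.g}
g=\sum_{F\in\mathcal E}c_F\,y_F\qquad(c_F\in\K)
\end{equation}
with a set $\mathcal E\subseteq\Lambda$ in which no subset of fewer than $R$ elements has join $\one$. A $(k,L)$-closure system of rank $R$ is an $(L,k)$-lattice of rank at least $R$, by Example \ref{Ex.closure}.

\begin{thm}\label{MAIN}
Suppose there is an $(L,\lambda)$-lattice of rank at least $R$, and let $\eps>0$. Then there is a constant $C$ such that for every $N\in\Z^+$ there is an $(L,\lambda)$-matrix of order $N$ of the form
\[
B\,D\,B^{\mathsf T},
\]
where $B$ is a $\{0,1\}$-matrix with at most $CN^{1/R+\eps}$ columns and $D$ is diagonal over $\K$.
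\end{thm}

\noindent This answers the question in both relaxations, with exponent $R$ where the conjecture asks only for more than $R-1$.

\begin{cor}\label{MAINCOR}
Let $L\subseteq\{0,\dots,k-1\}$ be nonempty, and put $R:=\rk(k,L)$.
\begin{itemize}
\item[a)] We have $N_\Q(r,L,k)\ge r^{R-o(1)}$, and the matrices can be taken symmetric.
\item[b)] Let $q\ge2$ be an integer such that $k$ is not congruent modulo $q$ to an element of $L$. Then an $n$-set has $n^{R-o(1)}$ subsets whose sizes are congruent to $k$, and whose pairwise intersection sizes lie in $L$, modulo $q$.
\end{itemize}
\end{cor}

\noindent Together with Theorem \ref{FUREDI}, this shows that exponents round up: if $m(n,k,L)$ is not $O(n^{d-1})$ for an integer $d$, then both relaxations have exponent at least $d$. It also shows that no argument which uses only the rank of the intersection matrix, or only the residues of its entries, can lower the exponent in Theorem \ref{FUREDI}.

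Theorem \ref{BFKS} has the sharp exponent for $s\le2$, for trivial reasons. We show that it also has the sharp exponent in the first case where $2^{s-1}>s$.

\begin{cor}\label{COR9}
An $n$-set has $n^{4-o(1)}$ subsets whose sizes are divisible by $9$ and whose pairwise intersection sizes are congruent to $1$, $3$ or $6$ modulo $9$.
\end{cor}

\noindent We do not decide whether the factor $r^{o(1)}$ can be removed, nor whether the exponent $2^{s-1}$ is needed for large $s$.

\subsection{Plan of the Remaining Sections}
Section \ref{S2} deduces the corollaries and applies Theorem \ref{MAIN} to designs and to Bukh's conjecture.

Section \ref{S3} proves Theorem \ref{MAIN}. We introduce a degree for functions on the subspaces of a finite vector space, and we show that every lattice has a model of low degree. The argument improves a given model by a fixed amount and then repeats. It rests on one technical statement, Proposition \ref{SEP}, which is proved in Section \ref{S4}.

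Section \ref{S5} collects the facts about M\"obius expansions, and the examples, that are used along the way.

\section{Widening the Scope: Set Systems, Designs and Linear Relations}\label{S2}

\subsection{Set Systems Modulo an Integer}

\begin{lemma}\label{Lem.sets}
Let $\K=\Z/q\Z$, and suppose there is an $(L,\lambda)$-lattice of rank at least $R$. Then an $n$-set has $n^{R-o(1)}$ subsets with sizes congruent to $\lambda$, and pairwise intersection sizes in $L$, modulo $q$.
\end{lemma}
\begin{proof}
Take $B$ and $D$ from Theorem \ref{MAIN}, and represent each diagonal entry of $D$ by an integer $d_i\in[0,q)$. Replace column $i$ of $B$ by $d_i$ copies of itself. The rows are now the incidence vectors of $N$ subsets of a set of size at most $qCN^{1/R+\eps}$, and their intersection matrix is $BDB^{\mathsf T}$ modulo $q$. The subsets are distinct because $\lambda\notin L$. Finally, $\eps>0$ is arbitrary.
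\end{proof}

\begin{proof}[Proof of Corollary \ref{MAINCOR}]
We have $R\ge1$, since $P$ and one subset with size in $L$ form a closure system. Apply Theorem \ref{MAIN} over $\Q$, and Lemma \ref{Lem.sets}, to the lattice of Example \ref{Ex.closure}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR9}]
Apply Lemma \ref{Lem.sets} to the lattice of Example \ref{Ex.nine}.
\end{proof}

\subsection{Perfect Matroid Designs}
A \textbf{perfect matroid design} is a matroid in which flats of the same rank have the same size. Here Theorem \ref{MAIN} meets Theorem \ref{BASIC}.

\begin{cor}\label{PMD}
Suppose a perfect matroid design of rank $R\ge1$ has flats of sizes $\ell_0<\ell_1<\dots<\ell_R$. Then
\[
N_\Q\bigl(r,\{\ell_0,\dots,\ell_{R-1}\},\ell_R\bigr)=r^{R-o(1)} .
\]
\end{cor}
\begin{proof}
The flats form a closure system of rank $R$. Combine Corollary \ref{MAINCOR}\,a with Theorem \ref{BASIC}.
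\end{proof}

\noindent For example, let $k>t\ge1$. Keevash \cite{Ke} proved that a Steiner system $S(t,k,v)$ exists for all large $v$ such that $\binom{k-i}{t-i}$ divides $\binom{v-i}{t-i}$ for $0\le i<t$. The sets of size less than $t$, the blocks, and the whole point set are the flats of a perfect matroid design of rank $t+1$. So for these $v$,
\[
N_\Q\bigl(r,\{0,1,\dots,t-1,k\},v\bigr)=r^{t+1-o(1)} .
\]

\subsection{Primitive Linear Relations}
The case $R=2$ raises Bukh's exponent $3/2$ to the conjectured value, up to the $o(1)$.

\begin{cor}
If $\K$ is a field and $L\subseteq\K\setminus\{0\}$ satisfies a primitive linear relation, then $N_\K(r,L,0)\ge r^{2-o(1)}$.
\end{cor}
\begin{proof}
Apply Theorem \ref{MAIN} to the lattice of Example \ref{Ex.fence}.
\end{proof}

\section{Reduction to a Separation Problem}\label{S3}

From now on $p$ is a fixed prime, and vector spaces are finite-dimensional over $\F_p$. For Theorem \ref{MAIN} any prime will do.

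\subsection{The Degree of a Function on $\LL(V)$}
Let $\LL(V)$ be the lattice of subspaces of $V$. For $A\in\LL(V)$, let $\iota_A(K)$ be $1$ if $A\subseteq K$, and $0$ otherwise. By Lemma \ref{Lem.basis}, each $f:\LL(V)\to\Z$ has a unique expansion
\[
f=\sum_{A\in\LL(V)}f_A\,\iota_A\qquad(f_A\in\Z).
\]
Its \textbf{degree} $\deg f$ is the largest $\dim A$ with $f_A\ne0$, and $\deg0:=-\infty$. Since $\iota_A\iota_{A'}=\iota_{A+A'}$, we have
\[
\deg(ff')\le\deg f+\deg f',\qquad \deg(f+f')\le\max(\deg f,\deg f'),\qquad\deg f\le\dim V .
\]
We use two ways of moving to a larger space.
\begin{itemize}
\item[a)] If $V\subseteq V'$, we regard $f$ as the function $K\mapsto f(K\cap V)$ on $\LL(V')$. This changes neither its expansion nor its degree.
\item[b)] For $m\in\Z^+$, define $\pi:\LL(V\otimes\F_p^m)\to\LL(V)$ by
\[
\pi(K):=\{v\in V\mid v\otimes\F_p^m\subseteq K\}.
\]
We call $f\circ\pi$ the \textbf{$m$-fold blow-up} of $f$. As $\iota_A\circ\pi=\iota_{A\otimes\F_p^m}$, blowing up keeps the coefficients and multiplies the degree by $m$.
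\end{itemize}

\subsection{Models of a Lattice}
A \textbf{model} of $\Lambda$ is a map $\Theta:\LL(V)\to\Lambda$, with $V\neq0$, such that
\[
\Theta(K)=\one\iff K=V .
\]
It is not required to respect the order. Note that $y_{\one}\circ\Theta=\iota_V$, and that the blow-up $\Theta\circ\pi$ of a model is a model.

A \textbf{weight} on $\Lambda$ is a map $\psi:\Lambda\setminus\{\zero\}\to\R_{>0}$ such that
\[
\psi(F\vee G)<\psi(F)+\psi(G)\qquad\text{for all }F,G\neq\zero .
\]
Given a weight, we say that $\Theta$ has \textbf{ratio} $c>0$ if
\[
\deg(y_F\circ\Theta)\le\frac{\psi(F)}{c}\,\dim V\qquad\text{for all }F\in\Lambda^\circ .
\]
A model of ratio $c$ has every smaller ratio too, and so do its blow-ups.

\begin{thm}\label{MODEL}
For every lattice $\Lambda$ and every weight $\psi$ on it, there is a model of ratio $\psi(\one)$.
\end{thm}

\noindent No submodularity is assumed. We first deduce the main theorem.

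\subsection{The Proof of Theorem \ref{MAIN}}\label{S3.3}
The passage from functions on subspaces to matrices is the incidence factorization used in \cite{Bu} and \cite{RY}.

\begin{proof}[Proof of Theorem \ref{MAIN}]
Let $\Lambda$, $g$ and $\mathcal E$ be as in \eqref{eq.g}. For $F\ne\zero$ put
\[
\rho(F):=\min\Bigl(\{R\}\cup\bigl\{\,|S|\bigm| S\subseteq\mathcal E,\ F\le\textstyle\bigvee S\,\bigr\}\Bigr).
\]
Then $\rho(F\vee G)\le\rho(F)+\rho(G)$, so $\psi:=\rho+\eps$ is a weight. We have $\psi(\one)=R+\eps$, and $\psi(F)=1+\eps$ for $F\in\mathcal E\setminus\{\zero\}$.

Let $\Theta:\LL(V)\to\Lambda$ be the model of Theorem \ref{MODEL}. Put $n:=\dim V$ and $e:=(1/R+\eps)n$. For $F\in\mathcal E$ we have
\[
\deg(y_F\circ\Theta)\le\frac{1+\eps}{R+\eps}\,n\le e .
\]
(This is trivial for $F=\zero$, and also for $F=\one$, which forces $R=1$.) Hence there are $\gamma_A\in\K$ with
\begin{equation}\label{eq.gTheta}
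g\circ\Theta=\sum_{\dim A\le e}\gamma_A\,\iota_A .
\end{equation}

Let $t\ge0$ be least with $p^{tn}\ge N$. Index the rows of $B$ by $N$ distinct maps $\phi\in\Hom(V,\F_p^t)$. Index the columns by the pairs $(A,\theta)$ with $\dim A\le e$ and $\theta\in\Hom(A,\F_p^t)$. Put a $1$ in position $(\phi,(A,\theta))$ exactly when $\phi|_A=\theta$, and let $D$ have the entry $\gamma_A$ at $(A,\theta)$. Then
\[
(BDB^{\mathsf T})_{\phi,\phi'}=\sum_{\dim A\le e}\gamma_A\,\iota_A\bigl(\ker(\phi-\phi')\bigr)
=g\bigl(\Theta(\ker(\phi-\phi'))\bigr).
\]
This equals $\lambda$ if $\phi=\phi'$, and it lies in $L$ otherwise. The number of columns is at most
\[
|\LL(V)|\,p^{te}\le|\LL(V)|\,p^{e}\,N^{1/R+\eps}.\qedhere
\]
\end{proof}

\noindent Modulo a prime power, the same expansion gives maps of small \textbf{functional degree}. Following Aichinger--Moosbauer \cite{AM}, a map $f$ between commutative groups has $\fdeg(f)\le d$ if all its $(d+1)$-fold differences vanish.

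\begin{cor}
Let $\K=\Z/p^\beta\Z$, suppose there is an $(L,\lambda)$-lattice of rank at least $R$, and let $\eps>0$. Then for arbitrarily large $h$ there is a map $f:(\Z/p\Z)^h\to\K$ with
\[
f(0)=\lambda,\qquad f(x)\in L\ \text{ for }x\ne0,\qquad \fdeg(f)\le(1/R+2\eps)(p-1)h .
\]
\end{cor}
\begin{proof}
On the group $\Hom(V,\F_p^t)$, of rank $h=tn$, put $f(\phi):=g(\Theta(\ker\phi))$. By \eqref{eq.gTheta}, $f$ is a sum of maps that each factor through a quotient of rank at most $te$. By \cite[Thm.\ 1.1]{CS}, every map $(\Z/p\Z)^i\to\Z/p^\beta\Z$ has functional degree at most $(p-1)(i+\beta-1)$. So $\fdeg(f)\le(p-1)(te+\beta-1)$, which suffices for large $t$.
\end{proof}

\subsection{The Proof of Theorem \ref{MODEL}}\label{S3.4}
We take the meet of several copies of a given model, and we expand its coordinates $y_G$ into pieces. We then adjoin a new space $U$ on which, except at the top, only boundedly many pieces are switched on. Proposition \ref{SEP} turns those few pieces into a map to $\Lambda\setminus\{\one\}$, at the cost of errors of lower degree. This raises the ratio by a fixed amount. The strict inequality in the definition of a weight is what makes the errors small, and the new model satisfies bounds of the same shape, so the step can be repeated.

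\begin{proof}[Proof of Theorem \ref{MODEL}]
We use induction on $|\Lambda|$. Let $w$ and $W$ be the least and the greatest value of $\psi$. The \textbf{trivial model}, with $V=\F_p$, $\Theta(0)=\zero$ and $\Theta(V)=\one$, has ratio $w$. If $\Lambda^\circ$ is empty, then $w=\psi(\one)$ and we are done.
\smallskip

\noindent\textbf{Step 1: The constants.} Choose $a>0$ such that
\begin{equation}\label{eq.a}
\psi(F\vee G)\le\psi(F)+\psi(G)-a\qquad\text{for all }F,G\ne\zero .
\end{equation}
Taking $F=G$ shows that $a\le w$. Put $\eta:=a/(2W)$.

Let $G\in\Lambda^\circ$. Restrict $\psi$ to the interval $[\zero,G]$, and raise its value at $G$ to $(1+\eta)\psi(G)$. As $\eta\psi(G)<a$, the result is still a weight. By induction, $[\zero,G]$ has a model $\Gamma_G$, on a space of some dimension $n_G$, with
\begin{equation}\label{eq.Gamma}
\deg(y_F\circ\Gamma_G)\le\frac{\psi(F)}{(1+\eta)\,\psi(G)}\,n_G\qquad\text{for }\zero<F<G .
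\end{equation}
We fix these models, and we set
\begin{align*}
Q&:=\lceil W/w\rceil+1, & j&:=Q^2, & \kappa&:=2Q(W+1)+jW,\\
M&:=\Bigl\lceil\frac{2(\kappa+a)}{w\eta}\Bigr\rceil, & \delta&:=\frac{a}{4Q(M+j+1)} .
\end{align*}
These numbers depend only on $\Lambda$ and $\psi$. We will show:
\begin{quote}
If there is a model of ratio $c\le\psi(\one)$, then there is one of ratio $c+\delta$.
\end{quote}
Starting from the trivial model, finitely many applications give the theorem.
\smallskip

\noindent\textbf{Step 2: The meet.} Let $\Theta$ be a model of ratio $c\le\psi(\one)$ on a space of dimension $n$. Let $m$ be a large integer, and put
\[
\tau:=mn/c\qquad\text{and}\qquad E:=(M+j)\tau .
\]
Let $\Theta_0$, on a space $V_0$, be the $Mm$-fold blow-up of $\Theta$. Let $\Theta_1,\dots,\Theta_j$, on spaces $V_1,\dots,V_j$, be copies of its $m$-fold blow-up. Put $X:=V_0\oplus\dots\oplus V_j$, so that $\dim X=cE$, and define
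\[
\Phi(K):=\bigwedge_{l=0}^{j}\Theta_l(K\cap V_l)\qquad(K\in\LL(X)).
\]
This is a model of $\Lambda$. For $G\ne\zero$ and $1\le l\le j$, put $b_{G,l}:=y_G\circ\Theta_l$. Then
\begin{equation}\label{eq.b}
\deg b_{G,l}\le\psi(G)\tau\qquad\text{and}\qquad
\deg(b_{G,l}\,b_{G',l})\le\bigl(\psi(G)+\psi(G')-a\bigr)\tau .
\end{equation}
For $G=\one$, the first bound holds because $\dim V_l=c\tau\le\psi(\one)\tau$. The second follows from the first by \eqref{eq.y} and \eqref{eq.a}.

Let $G\in\Lambda^\circ$ and $b_G:=\prod_{l=1}^jb_{G,l}$. By \eqref{eq.y}, we have $y_G\circ\Phi=(y_G\circ\Theta_0)\,b_G$. Write the expansion of $y_G\circ\Theta_0$ as a sum of terms $\pm\iota_A$, with repetitions. Here $A\subseteq V_0$ and $\dim A\le\psi(G)M\tau$. A term with $\dim A\ge\psi(G)M\tau/2$ is called a \textbf{piece}. We index the pieces, for all $G\in\Lambda^\circ$ together, by a set $I$. The piece $\nu\in I$ has an element $G_\nu$, a subspace $A_\nu$ and a sign $\sigma_\nu$, and we put
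\[
P_\nu:=\sigma_\nu\,\iota_{A_\nu}\,b_{G_\nu},\qquad\text{so that}\qquad\deg P_\nu\le\psi(G_\nu)E .
\]
Blowing up does not change coefficients, so $|I|$ is bounded independently of $m$. The terms that are not pieces have small degree. As $wM/2\ge a$,
\begin{equation}\label{eq.top}
\deg\Bigl(y_F\circ\Phi-\sum_{\nu\in I:\ G_\nu=F}P_\nu\Bigr)\le\psi(F)E-a\tau\qquad(F\in\Lambda^\circ).
\end{equation}
We take $m$ so large that $\tau\ge\max(1,6/a)$ and $\tau\ge n_G$ for all $G\in\Lambda^\circ$. Then Proposition \ref{SEP} below provides, for every $S\subseteq I$ with $|S|<Q$, a map $\Psi_S:\LL(X)\to\Lambda\setminus\{\one\}$ with
\begin{equation}\label{eq.sep}
\deg\Bigl(y_F\circ\Psi_S-\sum_{\nu\in S:\ G_\nu=F}P_\nu\Bigr)\le\psi(F)E-\frac{a\tau}{3}\qquad(F\in\Lambda^\circ).
\end{equation}
\smallskip

\noindent\textbf{Step 3: The new model.} Put $u:=\lfloor a\tau/(3Q)\rfloor$. Increasing $m$ if necessary, we may assume that
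\[
u\ge a\tau/(4Q)\qquad\text{and}\qquad p^u\ge|I| .
\]
Let $U:=(\F_{p^u})^Q$, viewed as an $\F_p$-space of dimension $Qu\le a\tau/3$. Choose distinct elements $x_\nu\in\F_{p^u}$ for $\nu\in I$, and let
\[
U_\nu:=\F_{p^u}\cdot(1,x_\nu,\dots,x_\nu^{Q-1}).
\]
Each $U_\nu$ has dimension $u$, and any $Q$ of them span $U$ by Vandermonde's determinant. For $K\in\LL(X\oplus U)$, put $S(K):=\{\nu\in I\mid U_\nu\subseteq K\}$. If $U\not\subseteq K$, then $|S(K)|<Q$. So we may define
\[
\Theta^+(K):=\begin{cases}\Phi(K\cap X)&\text{if }U\subseteq K,\\ \Psi_{S(K)}(K\cap X)&\text{otherwise.}\end{cases}
\]
As $\Phi$ is a model and no $\Psi_S$ takes the value $\one$, the map $\Theta^+$ is a model of $\Lambda$.
\smallskip

\noindent\textbf{Step 4: Its ratio.} Fix $F\in\Lambda^\circ$, and put
\[
\Delta:=y_F\circ\Theta^+-\sum_{\nu\in I:\ G_\nu=F}\iota_{U_\nu}P_\nu .
\]
Let $T\in\LL(U)$, and let $1_T$ be the indicator function of the condition $K\cap U=T$. On the support of $1_T$, the function $\Delta$ agrees with the function in \eqref{eq.top} if $T=U$, and with the function in \eqref{eq.sep} for $S=S(T)$ otherwise. Call that function $\Delta_T$, so that
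\[
\Delta=\sum_{T\in\LL(U)}1_T\,\Delta_T .
\]
Since $1_T$ depends only on $K\cap U$, its degree is at most $\dim U\le a\tau/3$. Hence $\deg\Delta\le\psi(F)E$, and
\[
\deg(y_F\circ\Theta^+)\le\psi(F)E+u\le\psi(F)\,(E+u/w).
\]
On the other hand, $\dim(X\oplus U)=cE+Qu$. So $\Theta^+$ has ratio
\[
\frac{cE+Qu}{E+u/w}=c+\frac{(Q-c/w)\,u}{E+u/w} .
\]
Now $Q-c/w\ge1$, $u\ge a\tau/(4Q)$ and $u/w\le\tau$. So this ratio is at least $c+\delta$.
\end{proof}

\section{Separation of the Pieces}\label{S4}

In this section we construct the maps $\Psi_S$. We keep the constants of Step 1 and the objects of Step 2 in Section \ref{S3.4}, with $\tau\ge\max(1,6/a)$ and $\tau\ge n_G$ for all $G\in\Lambda^\circ$. All functions are defined on $\LL(X)$. For a real number $d$ we write
\[
f\approx_d f'\qquad\text{if}\qquad\deg f'\le d\quad\text{and}\quad\deg(f-f')\le d-a\tau/3 .
\]
In that case also $\deg f\le d$. From $f_1f_2-f_1'f_2'=(f_1-f_1')f_2+f_1'(f_2-f_2')$ we get
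\begin{equation}\label{eq.prod}
f_1\approx_{d_1}f_1'\ \text{ and }\ f_2\approx_{d_2}f_2'\quad\Longrightarrow\quad f_1f_2\approx_{d_1+d_2}f_1'f_2' .
\end{equation}

\subsection{A Lemma on Two Functions}
If the product of two Boolean functions has smaller degree than expected, then their supports can be pulled apart by changes of lower degree.

\begin{lemma}\label{Lem.pair}
Let $d,d'\ge a\tau$, and let $b,b'$ be Boolean functions with
\[
\deg b\le d,\qquad\deg b'\le d',\qquad\deg(bb')\le d+d'-a\tau .
\]
Put $h:=\lceil d'-a\tau/2\rceil$ and $h':=\lceil d'\rceil$. Let $z_1,z_2,z'$ be Boolean functions of degrees at most $h,h,h'$, respectively. Then
\begin{align*}
\chi&:=z_1z_2\,b\,(1-b')+(1-z_1)(1-z_2)\,b\,b',\\
\chi'&:=z_1\,z'b'+(1-z_1)(1-z')(1-b')
\end{align*}
are Boolean functions with
\[
\chi\chi'=0,\qquad\chi\approx_{2h+d}z_1z_2\,b\qquad\text{and}\qquad\chi'\approx_{h'+d'}z'b' .
\]
\end{lemma}
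\begin{proof}
Where $z_1=1$, we have $\chi=z_2b(1-b')$ and $\chi'=z'b'$. Where $z_1=0$, we have $\chi=(1-z_2)bb'$ and $\chi'=(1-z')(1-b')$. In both cases the two values lie in $\{0,1\}$ and have product zero. Next,
\[
\chi-z_1z_2b=(1-z_1-z_2)\,bb'
\]
has degree at most $h+d+d'-a\tau\le(2h+d)-a\tau/2$. Finally,
\[
\chi'-z'b'=(1-z_1)(1-z'-b')
\]
has degree at most $h+h'\le(h'+d')-(a\tau/2-1)$, and $a\tau/2-1\ge a\tau/3$.
\end{proof}

\subsection{The Maps $\Psi_S$}

\begin{prop}\label{SEP}
For every $S\subseteq I$ with $|S|<Q$, there is a map $\Psi_S:\LL(X)\to\Lambda\setminus\{\one\}$ that satisfies \eqref{eq.sep}.
\end{prop}
\begin{proof}
Order $S$ linearly. As $j=Q^2$, we can assign distinct indices $l(\nu,\mu)\in\{1,\dots,j\}$ to the pairs $\nu<\mu$ in $S$. Put $d_\nu:=\psi(G_\nu)\tau$, so that $a\tau\le d_\nu\le W\tau$.
\smallskip

\noindent\textbf{Step 1: Splitting the subspaces.} For each $\nu\in S$, we write $A_\nu$ as the direct sum of the following subspaces:
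\begin{itemize}
\item for each $\mu>\nu$ in $S$, two subspaces $Z^1_{\nu\mu}$ and $Z^2_{\nu\mu}$ of dimension $\lceil d_\mu-a\tau/2\rceil$;
\item for each $\mu<\nu$ in $S$, one subspace $Z'_{\mu\nu}$ of dimension $\lceil d_\nu\rceil$;
\item a subspace $Y_\nu$ of dimension $\lceil a\tau\rceil$;
\item a subspace $Y'_\nu$ of dimension less than $n_{G_\nu}$;
\item a nonzero subspace $C_\nu$ whose dimension is a multiple of $n_{G_\nu}$.
\end{itemize}
This is possible. The first three items ask for at most $2Q-3$ subspaces, each of dimension at most $(W+1)\tau$. On the other hand, $n_{G_\nu}\le\tau$ and
\[
\dim A_\nu\ge wM\tau/2\ge\kappa\tau\ge2Q(W+1)\tau .
\]
The same count gives
\begin{equation}\label{eq.codim}
\dim A_\nu-\dim C_\nu\le2Q(W+1)\tau .
\end{equation}
The function $\iota_{A_\nu}$ is the product of the functions $\iota_Z$ over the summands $Z$. No relation between the splittings for different $\nu$ is needed.
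\smallskip

\noindent\textbf{Step 2: Making the supports disjoint.} For $\nu<\mu$ in $S$ and $l=l(\nu,\mu)$, we apply Lemma \ref{Lem.pair} with $d=d_\nu$, $d'=d_\mu$ and
\[
b=b_{G_\nu,l},\quad b'=b_{G_\mu,l},\quad z_1=\iota_{Z^1_{\nu\mu}},\quad z_2=\iota_{Z^2_{\nu\mu}},\quad z'=\iota_{Z'_{\nu\mu}} .
\]
Its hypotheses hold by \eqref{eq.b}. Call the resulting functions $\chi_{\nu\mu}$ and $\chi'_{\nu\mu}$.

To deal with the signs, put $s_\nu:=\iota_{Y_\nu}$ if $\sigma_\nu=1$, and $s_\nu:=1-\iota_{Y_\nu}$ if $\sigma_\nu=-1$. Then $s_\nu$ is Boolean, and $s_\nu\approx_{\dim Y_\nu}\sigma_\nu\iota_{Y_\nu}$.

Let $J_\nu$ be the set of indices in $\{1,\dots,j\}$ that are not assigned to a pair containing $\nu$, and put
\[
\chi_\nu:=s_\nu\,\iota_{Y'_\nu}\prod_{\mu>\nu}\chi_{\nu\mu}\ \prod_{\mu<\nu}\chi'_{\mu\nu}\ \prod_{l\in J_\nu}b_{G_\nu,l} .
\]
These functions are Boolean. They have pairwise disjoint supports, because $\chi_{\nu\mu}\chi'_{\nu\mu}=0$. Each summand of $A_\nu$ other than $C_\nu$, and each index $l$, is accounted for by exactly one factor. So \eqref{eq.prod} gives
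\[
\chi_\nu\,\iota_{C_\nu}\approx_{\dim A_\nu+jd_\nu}P_\nu .
\]
As $\dim A_\nu+jd_\nu\le\psi(G_\nu)E$, it follows that
\begin{equation}\label{eq.lead}
\deg(\chi_\nu\,\iota_{C_\nu}-P_\nu)\le\psi(G_\nu)E-a\tau/3 .
\end{equation}
In the same way, with \eqref{eq.codim},
\begin{equation}\label{eq.small}
\deg\chi_\nu\le\dim A_\nu-\dim C_\nu+jd_\nu\le\kappa\tau .
\end{equation}
\smallskip

\noindent\textbf{Step 3: Filling in the smaller models.} As $\dim C_\nu$ is a positive multiple of $n_{G_\nu}$, a blow-up of $\Gamma_{G_\nu}$ gives a model $\Gamma_\nu:\LL(C_\nu)\to[\zero,G_\nu]$. We define
\[
\Psi_S(K):=\begin{cases}\Gamma_\nu(K\cap C_\nu)&\text{if }\chi_\nu(K)=1\text{ for some }\nu\in S,\\ \zero&\text{otherwise.}\end{cases}
\]
This is well defined, because the supports are disjoint. It never takes the value $\one$, because $G_\nu\ne\one$. For $F\in\Lambda^\circ$ we have
\[
y_F\circ\Psi_S=\sum_{\nu\in S}\chi_\nu\cdot(y_F\circ\Gamma_\nu),
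\]
and we examine the summands one at a time.
\smallskip

\noindent\textbf{Case 1, $F\not\le G_\nu$:} The summand is zero.
\smallskip

\noindent\textbf{Case 2, $F=G_\nu$:} The summand is $\chi_\nu\iota_{C_\nu}$. By \eqref{eq.lead}, it differs from $P_\nu$ by a function of degree at most $\psi(F)E-a\tau/3$.
\smallskip

\noindent\textbf{Case 3, $F<G_\nu$:} We have $\dim C_\nu\le\psi(G_\nu)M\tau$. By \eqref{eq.Gamma} and \eqref{eq.small}, the summand has degree at most
\[
\kappa\tau+\frac{\psi(F)M\tau}{1+\eta}
\ \le\ \psi(F)M\tau+\kappa\tau-\frac{w\eta M\tau}{2}
\ \le\ \psi(F)E-a\tau ,
\]
where we used $\eta\le1$ and the choice of $M$.
\smallskip

\noindent Adding up the three cases gives \eqref{eq.sep}.
\end{proof}

\section{About M\"obius Expansions}\label{S5}

\subsection{The Expansion Lemma}
Let $\mu_\Lambda$ be the M\"obius function of $\Lambda$.

\begin{lemma}\label{Lem.basis}
Every map $g:\Lambda\to\K$ has a unique expansion $g=\sum_{F\in\Lambda}c_F\,y_F$ with $c_F\in\K$, and
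\[
c_F=\sum_{H\le F}\mu_\Lambda(H,F)\,g(H).
\]
\end{lemma}
\begin{proof}
The expansion says that $g(H)=\sum_{F\le H}c_F$ for all $H$. So this is M\"obius inversion \cite[\S3.7]{St}.
\end{proof}

\subsection{Three Examples}

\begin{example}\label{Ex.closure}
Let $\Lambda$ be a $(k,L)$-closure system on $P$, of rank $R\ge1$, ordered by inclusion. Put $g(H):=|H|$, and let $\overline x$ be the smallest member that contains $x\in P$. Then
\[
g=\sum_{x\in P}y_{\overline x}\,.
\]
Fewer than $R$ points always lie in a member other than $P$, so fewer than $R$ of the elements $\overline x$ never have join $\one$. Thus $\Lambda$ is an $(L,k)$-lattice of rank at least $R$, over any ring in which $k\notin L$.
\end{example}

\begin{example}\label{Ex.nine}
Let $\Lambda$ be the lattice of all subsets of a $7$-set, let $\K=\Z/9\Z$, and put
\[
g(H):=\binom{|H|+2}{2}=1+2|H|+\binom{|H|}{2}.
\]
For $|H|=0,1,\dots,7$, the values modulo $9$ are $1,3,6,1,6,3,1,0$. The expansion of $g$ involves only sets of size at most $2$, and three such sets cannot cover seven points. So this is a $(\{1,3,6\},0)$-lattice of rank at least $4$. Applying the polynomial to a set system directly, as in \cite{Ku}, would give the exponent $7/2$.
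\end{example}

\begin{example}\label{Ex.fence}
A primitive linear relation on $L\subseteq\K\setminus\{0\}$ can be written as
\[
\ell_0+\dots+\ell_t=\ell'_1+\dots+\ell'_t\qquad(t\ge1,\ \ \ell_i,\ell'_i\in L).
\]
Let $\Lambda$ consist of $\zero$, atoms $H'_1,\dots,H'_t$, coatoms $H_0,\dots,H_t$, and $\one$, where $H'_i$ lies below $H_{i-1}$ and $H_i$ and below no other coatom. Put
\[
g(H_i):=\ell_i,\qquad g(H'_i):=\ell'_i,\qquad g(\zero):=\ell_0,\qquad g(\one):=0 .
\]
We have $\mu_\Lambda(H_i,\one)=-1$, $\mu_\Lambda(H'_i,\one)=1$ and $\mu_\Lambda(\zero,\one)=0$. So $c_{\one}=0$ by Lemma \ref{Lem.basis}. Taking $\mathcal E=\Lambda\setminus\{\one\}$, we see that $\Lambda$ is an $(L,0)$-lattice of rank at least $2$.
\end{example}

\end{document}
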